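# Carmichael numbers with restricted digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g\ge 10$ and $b\in\{0,\dots,g-1\}$. We prove that there are $x^{\log(g-1)/\log g-o(1)}$ Carmichael numbers up to $x$ whose base $g$ expansion avoids the digit $b$. The exponent is best possible.

## 1. Introduction

A theorem of Alford, Granville and Pomerance [AGP94] states that there are infinitely many Carmichael numbers, that is, composite $n$ which divide $a^n-a$ for every integer $a$. The conjecture of Erdős [Erd56] that there are $x^{1-o(1)}$ of them up to $x$ has recently been proved (see [Gra26] and the references there). In a different direction, Maynard [May19] found infinitely many primes which avoid any given decimal digit. We show that Erdős's conjecture continues to hold inside the integers with a missing digit.

**Theorem 1.1.** *Fix $g\ge10$ and $b\in\{0,\dots,g-1\}$, and let $\sigma=\log(g-1)/\log g$. For every $\eta>0$ there is $C$ such that the following holds for all large $x$. At least $x^{\sigma-\eta}$ Carmichael numbers $n\le x$ have no digit $b$ in base $g$ and no prime factor exceeding $(\log x)^C$.*

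Only $O(x^\sigma)$ integers up to $x$ avoid the digit $b$, so the exponent is sharp. To our knowledge, even the infinitude of such Carmichael numbers was not known for any pair $(g,b)$.

*Remark.* We use two theorems from 2026 preprints as black boxes: the zero-free half-plane for Dirichlet $L$-functions [OAI26a] and the Dickman law for shifted primes [OAI26b]. Both are stated in Section 3. We also use the computer-assisted moment bounds of Maynard [May19] and Karwatowski [Kar22], which are the reason for the condition $g\ge 10$.

Carmichael numbers have been found in several other prescribed sets. Matomäki [Mat13] and Wright [Wri13] treated arithmetic progressions. Larsen [Lar23] used Fourier analysis of subset products to treat intervals of length $x/(\log x)^{c}$. Baker, Banks, Brüdern, Shparlinski and Weingartner [BBBSW13] constructed Carmichael numbers whose prime factors lie in a Piatetski-Shapiro sequence. In Theorem 1.1 the Carmichael number itself is confined to a polynomially sparse set.

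### 1.1. Sketch of proof

We follow the construction proposed by Erdős. Let $\mathbf n\asymp X$ be a product of independent random primes of size $(\log X)^{O(1)}$, all with $p-1$ dividing one integer $L$. If $\mathbf n$ is squarefree and $\mathbf n\equiv1\pmod L$, then it is a Carmichael number. We detect the digit condition by the circle method.

The law of $\mathbf n$ lives on a set of density about $X^{-\varepsilon}$. On the minor arcs this loss is harmless, because Maynard's bilinear method saves a power of $X$. No such saving is available on the major arcs. There we use the fact that a subproduct of $\mathbf n$ of size $M$ has density $M^{-\varepsilon}$. A frequency of height $T$ is treated with subproducts of size $T^{O(1)}$, so that only $T^{O(\varepsilon)}$ is lost. This bounds the Fourier transform of $\mathbf n$ by $T^{-1/2+O(\varepsilon)}$. The digit set has total Fourier mass $O(T^{0.36})$ at these frequencies, so their contribution decays with $T$.

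It follows that only the first and last $J$ digits matter, where $J$ is about $(\log X)^{1/5}$. To control them we prove a local limit theorem for $\log\mathbf n$ jointly with $\mathbf n$ modulo $[L,g^J]$. The Halász–Montgomery method shows that only $O(1)$ characters can obstruct it. As in [AGP94], a character whose conductor has a large prime factor is removed by keeping that prime out of $L$. The other characters are removed by including boundedly many smaller primes in $\mathbf n$.

Finally, if $g^2\mid L$ then every integer congruent to $1$ modulo $L$ ends in the digits $01$. To allow $b\in\{0,1\}$ we therefore need smooth shifted primes with $p\not\equiv 1\pmod g$. These are supplied by a sieve argument in Appendix A.

### 1.2. Notation

Implied constants may depend on $g$, on the small fixed parameter $\varepsilon$, and on fixed smooth cutoffs. We write $e(\theta)=e^{2\pi i\theta}$, $\|\theta\|$ for the distance to $\mathbf Z$, and $[a,a']$ for the least common multiple. An integer is $y$-smooth if its prime factors are at most $y$. The letters $p,\ell$ denote primes.

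Throughout, $X=g^k$ is large and $\mathbf T_X=X^{-1}\mathbf Z/\mathbf Z$. The *height* of $\theta\in\mathbf T_X$ is
$$\operatorname{ht}(\theta)=\min_{q\ge1}\,(q+X\|q\theta\|).$$
Thus $\theta=a/q+\beta$ with $(a,q)=1$ and $\operatorname{ht}(\theta)=q(1+X|\beta|)$. There are $O(T^2)$ points of height at most $T$. We set $T_1=2^{k/20}$, which is a fixed positive power of $X$ and is at most $X^{1/60}$.

## 2. Fourier estimates for integers with a missing digit

For $Y=g^j$, let $\mathcal A_Y$ be the set of integers $\sum_{i<j}c_ig^i$ with $c_i\in\{0,\dots,g-1\}\setminus\{b\}$. Then $|\mathcal A_Y|=Y^\sigma$. Define
$$F_Y(\theta)=Y^{-\sigma}\Big|\sum_{n\in\mathcal A_Y}e(n\theta)\Big|,\qquad F_Y^*(\theta)=\sup_{|\beta|\le1/Y}F_Y(\theta+\beta).$$
We will repeatedly use
$$0\le F_Y\le 1,\qquad F_{YY'}(\theta)=F_Y(\theta)F_{Y'}(Y\theta).\tag{2.1}$$

The methods of this section come from [May19]. We give proofs because we need different formulations, and we quote only the following result. For $g=10$ it is contained in [May19, Lemmas 10.2–10.4], where it is reduced to two eigenvalue bounds. For $g>10$ those eigenvalue bounds are due to Karwatowski [Kar22].

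**Proposition 2.1.** *For $Y$ a power of $g$,*
$$\sum_{a\bmod Y}F_Y(a/Y)\ll Y^{27/77},\qquad\sum_{a\bmod Y}F_Y(a/Y)^{235/154}\ll Y^{59/433}.$$

We first pass to general sets of frequencies. Put
$$e_{1/2}=0.676,\qquad e_1=0.351,\qquad e_{3/2}=0.147,\qquad e_2=0.046.$$

**Lemma 2.2.** *Let $r\in\{1/2,1,3/2,2\}$. If a multiset $\Omega\subset\mathbf R/\mathbf Z$ has at most $m$ points in each arc of length $1/Y$, then $\sum_{\theta\in\Omega}F_Y^*(\theta)^r\ll mY^{e_r}$.*

*Proof.* Interpolating with the kernel $Y^{-1}\sum_{0\le n<Y}e(n\theta)$ gives
$$F_Y^*(\theta)\ll\sum_{a\bmod Y}\frac{F_Y(a/Y)}{1+Y\|\theta-a/Y\|}.$$
For $r\ge1$, Hölder's inequality then bounds our sum by $O\big(m(\log 2Y)^r\sum_aF_Y(a/Y)^r\big)$.

For $r=1$ we use $27/77<e_1$. For $r=2$ we use Parseval's identity and $1-\sigma<e_2$. For $r=3/2$ we interpolate between the two bounds of Proposition 2.1, obtaining the exponent
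$$\tfrac4{81}\cdot\tfrac{27}{77}+\tfrac{77}{81}\cdot\tfrac{59}{433}<e_{3/2}.$$
The case $r=1/2$ follows from the case $r=1$ by Cauchy–Schwarz, since $|\Omega|\le mY$. ∎

**Lemma 2.3.** *Let $R,E\ge1$ with $RE\le X$, and let $\Omega\subset \mathbf R/\mathbf Z$ be $1/R$-separated. For $r$ as above,*
$$\sum_{\omega\in\Omega}\ \sum_{\substack{\theta\in\mathbf T_X\\ \|\theta-\omega\|\le E/X}}F_X(\theta)^r\ll(RE)^{e_r}.$$

*Proof.* Let $Y_1\le R$ and $Y_2\le E$ be maximal powers of $g$. By (2.1),
$$F_X(\theta)\le F^*_{Y_1}(\omega)F_{Y_2}(X\theta/Y_2).$$
For fixed $\omega$, the number $X\theta$ runs over $O(Y_2)$ consecutive integers. Apply Lemma 2.2 to the sum over $\theta$ and then to the sum over $\omega$. ∎

The next lemma bounds the Fourier mass below a given height. What matters later is that the exponent is less than $1/2$.

**Lemma 2.4.** *For $2\le T\le T_1$ we have $\sum_{\operatorname{ht}(\theta)\le T}F_X(\theta)\ll T^{0.36}$.*

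*Proof.* Write $\theta=a_1/q_1+a_2/q_2+\beta$, where $(a_1g,q_1)=1$, every prime factor of $q_2$ divides $g$, and $q_1q_2(1+X|\beta|)\le T$. Fix $q_2$, and fix powers $Q,E$ of $g$ with
$$Q/g<q_1\le Q,\qquad E/g<1+X|\beta|\le E.$$
There are $(\log 2T)^{O(1)}$ choices, and $Qq_2E\ll T$.

Let $Y=g^{\lfloor k/2\rfloor}$ and let $Y_1$ be the least power of $g$ with $Y_1\ge q_2$. Since $T\le T_1$, we have $q_2\mid Y$, $Y_1\le Y$ and $YQ^4E\le X$. Keeping four disjoint blocks of digits in (2.1) gives
$$F_X(\theta)\le F^*_{Y_1}\Big(\frac{a_1}{q_1}+\frac{a_2}{q_2}\Big)F^*_{Q^2}\Big(\frac{Ya_1}{q_1}\Big)F^*_{Q^2}\Big(\frac{YQ^2a_1}{q_1}\Big)F_E\Big(\frac{X\theta}E\Big).$$
By Lemma 2.2, the last factor sums over $\beta$ to $O(E^{0.351})$. The first factor then sums over $a_2$ to $O(q_2^{0.351})$.

The fractions $a_1/q_1$ are $Q^{-2}$-separated and are permuted by multiplication by $g$. By Cauchy–Schwarz and Lemma 2.2, the product of the two middle factors sums to $O(Q^{0.092})$. Each choice of $q_2,Q,E$ therefore contributes $O(T^{0.351})$. ∎

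**Lemma 2.5.** *Suppose that $(a,q)=1$, that some prime factor of $q$ does not divide $g$, and that $|\beta|\le X^{-2/3}$. Then $F_X(a/q+\beta)\ll\exp(-ck/\log q)$ for some $c=c(g)>0$.*

*Proof.* We have $\|g^ia/q\|\ge1/q$ for all $i$, and $\|g\xi\|=g\|\xi\|$ whenever $\|\xi\|\le1/(2g)$. Hence the indices $i$ with $\|g^ia/q\|>1/(2g)$ have gaps $O(\log q)$.

For each such $i\le k/2$ we have $\|g^i(a/q+\beta)\|\ge1/(4g)$. Two consecutive digits are allowed, so $F_g(g^i(a/q+\beta))$ is bounded away from $1$. Now apply (2.1). ∎

### 2.1. A bilinear estimate

We need a version of Maynard's bilinear bound [May19, Section 13] in a single range. The division into lattices and lines below is his.

**Lemma 2.6.** *There is $\delta=\delta(g)>0$ with the following property. Let $N=X^{0.41}$, let $I$ be an interval of length $M=X^{0.59}$, and let*
$$\Theta=\{\theta\in\mathbf T_X:\ \operatorname{ht}(\theta)>T_1,\ F_X(\theta)\ge X^{-0.295}\}.$$
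*Then for all $1$-bounded sequences $\alpha_u,\gamma_m$,*
$$\sum_{\theta\in\Theta}F_X(\theta)\Big|\sum_{1\le u\le N}\sum_{m\in I}\alpha_u\gamma_me(\theta um)\Big|\ll X^{1-\delta}.$$

*Proof.* Write $F=F_X$. Lemma 2.2 with $r=3/2$ gives
$$A:=\sum_{\theta\in\Theta}F(\theta)\ll X^{0.1475+0.147}=X^{0.2945}.$$

Replace the absolute values by phases and apply Cauchy–Schwarz in $m$. Majorize $1_I$ by a nonnegative function of integral $O(M)$ whose Fourier transform is supported in $[-1/M,1/M]$. By Poisson summation, the square of our sum is
$$\ll M^2\sum_{\theta_1,\theta_2\in\Theta}F(\theta_1)F(\theta_2)\,r(\theta_1,\theta_2),\tag{2.2}$$
where $r(\theta_1,\theta_2)$ counts the pairs $1\le u_1,u_2\le N$ with $\|u_1\theta_1-u_2\theta_2\|\le1/M$. We must show that the double sum in (2.2) is $O(N^2X^{-2\delta})$.

Take $\theta_i\in[0,1)$ and consider the body
$$K=\{(u_1,u_2,h)\in\mathbf R^3:\ |u_i|\le N,\ |u_1\theta_1-u_2\theta_2-h|\le1/M\}.$$
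We classify pairs by the rank of $K\cap\mathbf Z^3$. Recall that if the lattice points of a symmetric convex body span the ambient space, then their number is $O(\text{volume}/\text{covolume})$.

**Step 1: Ranks three and one.** In rank three, $r\ll N^2/M$. All pairs satisfying this bound contribute $O(A^2N^2/M)=O(N^2X^{-0.001})$.

Now consider pairs of rank one with $R\le r<2R$, where $R$ is a power of two, and put $U=N/R$. The primitive vector on the line gives $1\le v_1,v_2\le U$ with $\|v_1\theta_1-v_2\theta_2\|\le U/X$. Given $v_1,v_2$ and one of the $\theta_i$, there are $O(U)$ choices for the other. Since $2F(\theta_1)F(\theta_2)\le F(\theta_1)^2+F(\theta_2)^2$, these pairs contribute
$$\ll\frac NU\min\big(A^2,\ U^3X^{0.046}\big)\le NA^{4/3}X^{0.046/3}\ll N^2X^{-0.002}.$$
There are $O(\log X)$ values of $R$.

**Step 2: Reducing rank two to one denominator.** Let the lattice points span the plane $a_1u_1-a_2u_2=qh$, where $\gcd(a_1,a_2,q)=1$ and $q\ge0$.

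Suppose that $q=0$. Then any two of the lattice points have the form $(j\mathbf v,h)$ and $(j'\mathbf v,h')$, with $\mathbf v\in\mathbf Z^2$ primitive. We get $|j'h-jh'|\le2N/M<1$, so the two points are dependent. This contradiction shows that $q\ge1$.

Put $\beta_i=\theta_i-a_i/q$, and let $E$ be the power of two with $E/2<1+X\max|\beta_i|\le E$. The points $(u_1,u_2)$ lie in a lattice of index $q$. They also lie in the region
$$|u_i|\le N,\qquad |u_1\beta_1-u_2\beta_2|\le1/M,$$
which has area $O(N^2/E)$. Thus $r\ll N^2/(qE)$, and by Step 1 we may assume $qE\le M$. If $q_i$ is the reduced denominator of $a_i/q$, then $q=[q_1,q_2]$.

Define
$$G(q,E)=\sum_{\substack{a\bmod q\\(a,q)=1}}\ \sum_{\substack{\theta\in\Theta\\\|\theta-a/q\|\le E/X}}F(\theta).$$
The remaining pairs contribute
$$\ll N^2\sum_E\sum_{q_1,q_2\le M/E}\frac{G(q_1,E)G(q_2,E)}{E[q_1,q_2]}\ll N^2X^{o(1)}\sum_E\sum_{q\le M/E}\frac{G(q,E)^2}{qE}.$$
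Here we used the AM–GM inequality and $\sum_{q'\le X}[q,q']^{-1}\le X^{o(1)}/q$.

Note that $G(q,E)=0$ unless $2qE>T_1$. It therefore suffices to save a power of $X$ in
$$\Sigma=\frac1T\sum_{Q/2<q\le Q}G(q,E)^2,\qquad\text{where }T=QE\text{ and }T_1/2\le T\le2M.$$

**Step 3: The case $Q^2E\le X$.** By Cauchy–Schwarz, $G(q,E)^2$ is at most the product of the corresponding sums of $F^{1/2}$ and of $F^{3/2}$. We apply Lemma 2.3 to the first sum for each $q$, and to the second after summing over $q$. This gives
$$\Sigma\ll T^{-1}\,T^{0.676}(Q^2E)^{0.147}\le T^{-0.03}\ll T_1^{-0.03}.$$

**Step 4: The case $Q^2E>X$.** Put $Z=TX^{-1/2}$, so that $1\le E\le Z^2\ll X^{0.18}$. Let $Y=g^{\lfloor k/2\rfloor}$. At the cost of a factor $X^{o(1)}$ we may fix $D=(q,Y)$.

The reduced fractions which now occur are $D/Q^2$-separated. Hence
$$\sum_qG(q,E)\ll A\Big(1+\frac{Z^2}{DE}\Big).\tag{2.3}$$

Lemma 2.3 gives $G(q,E)\ll T^{0.351}$. For a second bound, fix $q$ and use $F(\theta)\le F_Y(\theta)F_Y(Y\theta)$. We count the terms of $G(q,E)$ for which $\theta$ or $Y\theta$ lies in a given arc of length $1/Y$.

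For $\theta$, there are $O(1+q/Y)$ choices of $a$, each with $O(E)$ terms. This gives $O(E+Z)$ terms.

For $Y\theta$, note that it lies within $E/Y$ of $Ya/q$. The points $Ya/q$ lie in $(D/q)\mathbf Z/\mathbf Z$ and each occurs at most $D$ times. So $O(D+Z)$ values of $a$ are relevant. Each gives $O(1)$ terms, because its points $Y\theta$ are $Y/X\gg1/Y$ apart.

By Cauchy–Schwarz and Lemma 2.2,
$$G(q,E)\ll X^{0.023}\big((E+Z)(D+Z)\big)^{1/2}\ll X^{0.023}Z(DE)^{1/2}.$$
Pairing our two bounds for $G(q,E)$ with the two terms of (2.3), we obtain
$$\Sigma\ll X^{o(1)}A\big(T^{-0.649}+X^{0.023-0.5}Z^2\big)\ll X^{-0.0025+o(1)}.\qquad∎$$

## 3. Character sums and smooth shifted primes

Our first arithmetic input is [OAI26a, Theorem 1.1].

**Proposition 3.1.** *No Dirichlet $L$-function has a zero with real part greater than $7/8$.*

We use two standard consequences (see [Dav00, Chapters 16 and 19]). Let $\chi$ be a character modulo $q$, and let $W$ be smooth with compact support in $(0,\infty)$. On the line $\Re s=9/10$ we have $L'/L(s,\chi)\ll\log(q(2+|s|))$. Shifting contours to this line gives
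$$\sum_n\Lambda(n)\chi(n)n^{i\tau}W(n/z)\ll\frac{z\,1_{\chi\text{ principal}}}{(1+|\tau|)^2}+z^{9/10}\log(q(2+|\tau|)).\tag{3.1}$$
If $\chi$ is nonprincipal, the explicit formula gives
$$\sum_{p\le y}\chi(p)\ll y^{9/10}(\log q)^2.\tag{3.2}$$

Our second input follows from [OAI26b, Theorem 1.1] and is recorded in the introduction of that paper. Here $\rho$ is the Dickman function.

**Proposition 3.2.** *For fixed $u\ge1$, the number of primes $p\le z$ for which $p-1$ is $z^{1/u}$-smooth is $(\rho(u)+o(1))z/\log z$.*

We need to add a congruence condition. The deduction is given in Appendix A.

**Lemma 3.3.** *Let $u$ be fixed and sufficiently large. For large $z$, there are $\gg_u z/\log z$ primes $p\in(z/10,z]$ such that $p-1$ is $z^{1/u}$-smooth and $p\not\equiv1\pmod g$.*

## 4. Proof of Theorem 1.1 given Lemmas 4.2 and 4.3

We first isolate the properties of a random product that the circle method requires.

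**Definition 4.1.** Let $\mathcal P_1,\dots,\mathcal P_s$ be disjoint sets of primes. Suppose that there are numbers $z_i$ with
$$\mathcal P_i\subset(z_i/10,z_i],\qquad|\mathcal P_i|\ge z_i^{1-\varepsilon},\qquad10^{1/\varepsilon}\le z_i\le(\log X)^{2/\varepsilon}.$$
If $p_i\in\mathcal P_i$ are chosen uniformly and independently, we call $\mathbf n=p_1\cdots p_s$ an *$(\varepsilon,X)$-spread product*.

For $I\subset\{1,\dots,s\}$, write $\mathbf n_I=\prod_{i\in I}p_i$ and $M_I=\prod_{i\in I}z_i$. By the definition and unique factorization, for all $m\ge1$,
$$M_I^{1-\varepsilon}\le\mathbf n_I\le M_I,\qquad\mathbb P(\mathbf n_I=m)\le M_I^{-1+\varepsilon},\qquad\mathbb P(m\text{ divides }\mathbf n)\le m^{-1+\varepsilon}.\tag{4.1}$$

Fix a smooth function $V\ge0$ which is supported in $[1/g,1]$ and is at least $1$ on $[2/g,4/g]$. Let $f=X^{1-\sigma}1_{\mathcal A_X}$, extended periodically modulo $X$. For an integer $J$ with
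$$(\log k)^2\le J\le k^{1/3},\tag{4.2}$$
put $H=g^{k-2J}$ and define
$$f^\sharp(n)=\frac1{2H+1}\sum_{|h|\le H}f(n+hg^J).$$
For $X/g\le n<X$, these translates include every $k$-digit integer with the same first $J$ and last $J$ digits as $n$. Hence
$$f^\sharp(n)\ge\frac13\Big(\frac g{g-1}\Big)^{2J}\quad\text{if the first $J$ and last $J$ digits of $n$ differ from $b$.}\tag{4.3}$$

The first key lemma allows us to replace $f$ by $f^\sharp$.

**Lemma 4.2.** *Let $\varepsilon>0$ be sufficiently small in terms of $g$. If $\mathbf n$ is an $(\varepsilon,X)$-spread product and (4.2) holds, then uniformly over all Dirichlet characters $\chi$,*
$$\mathbb E\,\chi(\mathbf n)V(\mathbf n/X)\big(f(\mathbf n)-f^\sharp(\mathbf n)\big)\ll2^{-J/40}.$$

The second provides the main term.

**Lemma 4.3.** *Let $\varepsilon>0$ be sufficiently small. For every large $x$ there are $X=g^k=x^{1+o(1)}$, an integer $J$ satisfying (4.2), a positive integer $L$, and an $(\varepsilon,X)$-spread product $\mathbf n$ with the following properties:*

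- *$s\ge2$, and $\mathbf n\le x$ always;*
- *$p-1$ divides $L$ for every $p\in\bigcup_i\mathcal P_i$;*
- *$\mathbb E\,1_{\mathbf n\equiv1\ (\mathrm{mod}\ L)}V(\mathbf n/X)f^\sharp(\mathbf n)\ge e^{-o(J)}$.*

*Proof of Theorem 1.1.* Take $\varepsilon<\eta$ sufficiently small and apply Lemma 4.3. Averaging Lemma 4.2 over the characters modulo $L$, we find that
$$\mathbb E\,1_{\mathbf n\equiv1\ (\mathrm{mod}\ L)}V(\mathbf n/X)f(\mathbf n)\ge e^{-o(J)}-O(2^{-J/40})\ge X^{-o(1)}.$$
Thus with probability at least $X^{\sigma-1-o(1)}$, the integer $\mathbf n$ is congruent to $1$ modulo $L$ and has exactly $k$ digits, none equal to $b$. By (4.1), each such value has probability $O(X^{-1+\varepsilon})$. There are therefore at least $x^{\sigma-\varepsilon-o(1)}$ such values.

Each value $n$ is squarefree and composite, and $p-1\mid n-1$ for every $p\mid n$. By Korselt's criterion it is a Carmichael number. Its prime factors are at most $(\log X)^{2/\varepsilon}$. ∎

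## 5. Proof of Lemmas 4.2 and 4.3

### 5.1. Removing the middle digits

Let $\mathbf n$ and $\chi$ be as in Lemma 4.2. Put $T_0=2^{J/4}$ and
$$S(\theta)=\mathbb E\,\chi(\mathbf n)V(\mathbf n/X)e(\theta\mathbf n).$$
We may assume that $\mathbf n$ takes a value in $[X/g,X]$. Then (4.1) gives
$$X/g\le z_1\cdots z_s\le X^{1+2\varepsilon}.\tag{5.1}$$
By (4.2), every $z_i$ is at most $T_0$. To separate variables we use the Mellin expansion
$$V(\xi)=\int_{\mathbf R}\widetilde V(\tau)\xi^{i\tau}\,d\tau\quad(\xi>0),\qquad\int_{\mathbf R}|\widetilde V|\ll1.\tag{5.2}$$

We begin with a bound whose loss depends on the height rather than on $X$.

**Lemma 5.1.** *If $T=\operatorname{ht}(\theta)$ satisfies $T_0\le T\le T_1$, then $S(\theta)\ll T^{-1/2+4\varepsilon}$.*

*Proof.* Write $\theta=a/q+\beta$ with $(a,q)=1$ and $T=q(1+X|\beta|)$. Greedily choose disjoint index sets $I_1,I_2$ such that $M_j:=M_{I_j}$ lies in $[T^2,T^3]$. Condition on the product $m$ of the remaining primes. By (4.1), the conditional expectation vanishes unless
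$$X/g\le M_1M_2m\le XT^{6\varepsilon}.$$
For such $m$, (5.2) reduces us to bounding sums
$$B=\sum_{u\le M_1}\sum_{v\le M_2}\alpha_u\gamma_ve(\theta muv),\qquad\|\alpha\|_2^2\le M_1^{-1+\varepsilon},\quad\|\gamma\|_2^2\le M_2^{-1+\varepsilon}.$$

Suppose that $|h|\le M_1$ and $\|\theta mh\|\le1/M_2$. We have
$$|\beta mh|\le X|\beta|T^{6\varepsilon}/M_2\le T^{6\varepsilon-1}/q,$$
so $\|amh/q\|<1/q$. Hence $q/(q,m)$ divides $h$, and consequently $|\beta mh|\le1/M_2$. The latter inequality gives $X|\beta||h|\le gM_1$. The number of such $h$ is therefore $O(M_1(q,m)/T)$.

This bounds the number of points $\theta mu$ with $u\le M_1$ in any arc of length $1/M_2$. Cauchy–Schwarz and the large sieve now give
$$B\ll\|\alpha\|_2\|\gamma\|_2\Big(\frac{M_1M_2(q,m)}T\Big)^{1/2}\ll(q,m)^{1/2}T^{-1/2+3\varepsilon}.$$
Finally, (4.1) shows that $\mathbb E(q,m)^{1/2}\le\sum_{r\mid q}r^{-1/2+\varepsilon}\ll T^\varepsilon$. ∎

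*Proof of Lemma 4.2.* Let $\kappa(\theta)=(2H+1)^{-1}\sum_{|h|\le H}e(hg^J\theta)$. By Fourier inversion modulo $X$, it suffices to bound
$$\sum_{\theta\in\mathbf T_X}F_X(\theta)\,|1-\kappa(\theta)|\,|S(\theta)|.$$
We cover $\mathbf T_X$ by four sets. Outside the first we use only $|\kappa|\le1$.

**Step 1: Small height.** Let $\theta=a/q+\beta$ have height at most $T_0$. If every prime factor of $q$ divides $g$, then $q\mid g^J$, and so
$$|1-\kappa(\theta)|\ll Hg^J|\beta|\le T_0g^{-J}.$$
Otherwise Lemma 2.5 applies. By (4.2), these frequencies contribute
$$\ll T_0^3g^{-J}+T_0^2e^{-ck/J}\ll T_0^{-1}.$$

**Step 2: Intermediate height.** We apply Lemmas 2.4 and 5.1 on dyadic ranges. The frequencies with $T_0<\operatorname{ht}(\theta)\le T_1$ contribute
$$\ll T_0^{0.36-1/2+4\varepsilon}\ll T_0^{-1/10}=2^{-J/40}.$$

**Step 3: Small Fourier coefficients.** Parseval's identity and (4.1) give $\sum_\theta|S(\theta)|^2\ll X^\varepsilon$. Lemma 2.2 with $r=3/2$ gives
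$$\sum_{F_X(\theta)<X^{-0.295}}F_X(\theta)^2\ll X^{-0.1475+0.147}.$$
By Cauchy–Schwarz, these frequencies contribute $O(X^{-0.00025+\varepsilon/2})$.

**Step 4: The remaining frequencies.** These lie in the set $\Theta$ of Lemma 2.6. Choose $I$ with $X^{0.41-\varepsilon}\le M_I\le X^{0.41}$. By (5.1), $M_{I^c}\le X^{0.59+3\varepsilon}$.

Apply (5.2) and split the range of $\mathbf n_{I^c}$ into $O(X^{3\varepsilon})$ intervals of length $X^{0.59}$. We obtain bilinear forms in $\mathbf n_I$ and $\mathbf n_{I^c}$. By (4.1), the product of the sup norms of their two coefficient sequences is $O(X^{-1+\varepsilon})$. Lemma 2.6 bounds the contribution by $O(X^{4\varepsilon-\delta})$.

For small $\varepsilon$, the last two contributions are negative powers of $X$. They are therefore $O(2^{-J/40})$. ∎

### 5.2. Constructing the random product

*Proof of Lemma 4.3.* For an integer $t$, set
$$z=t^{2/\varepsilon},\qquad J=\lfloor t^{1/5}\rfloor,\qquad y=t^{1/10},\qquad w=t^{1/1000}.$$
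Take $t$ maximal subject to $z^{t+2000+g}\le x$. Then $\log x=(1+o(1))t\log z$.

Apply Lemma 3.3 with $u=20/\varepsilon$, followed by the pigeonhole principle. We obtain a prime power $g_0$ exactly dividing $g$, a reduced class $c\not\equiv1\pmod{g_0}$, and a set $\mathcal P_0$ of $\gg z/\log z$ primes in $(z/10,z]$. Every $p\in\mathcal P_0$ satisfies $p\equiv c\pmod{g_0}$ and has $p-1$ $y$-smooth. Note that $g_0\ge3$.

Let $Q_0$ be $g^J$ times the least common multiple of the $y$-smooth integers up to $z$. Then $\log Q_0\ll t^{1/5}$. For a set of primes $\mathcal P$, write
$$\widehat{\mathcal P}(\chi,\tau)=\mathbb E_{p\in\mathcal P}\,\chi(p)p^{i\tau}.$$

**Step 1: There are few resonances.** Call $(\chi,\tau)$ *resonant* if $\chi$ is a character modulo $Q_0$, $|\tau|\le e^t$, and $|\widehat{\mathcal P_0}(\chi,\tau)|\ge1/2$. Consider $R$ resonant pairs $(\chi_j,\tau_j)$ such that $|\tau_i-\tau_j|\ge1$ whenever $i\ne j$ and $\chi_i=\chi_j$. We claim that $R=O(1)$.

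We use the Halász–Montgomery argument [Mon71]. Fix a smooth $W\ge1_{[1/10,1]}$ with compact support in $(0,\infty)$. For suitable unimodular $\zeta_j$, Cauchy–Schwarz and (3.1) give
$$\frac{R^2}4\le\mathbb E_{p\in\mathcal P_0}\Big|\sum_j\zeta_j\chi_j(p)p^{i\tau_j}\Big|^2\ll\frac1z\sum_n\Lambda(n)W(n/z)\Big|\sum_j\zeta_j\chi_j(n)n^{i\tau_j}\Big|^2\ll R+\frac{R^2t}{z^{1/10}}.$$
The claim follows. In particular, only $O(1)$ characters occur in resonant pairs.

**Step 2: Choosing the primes.** For each of these characters whose conductor has a prime factor exceeding $w$, select one such factor. Let $\mathcal E$ be the set of the $O(1)$ selected primes. Call $p$ *good* if no element of $\mathcal E$ divides $p-1$. The set $\mathcal P$ of good primes in $\mathcal P_0$ has size $(1-o(1))|\mathcal P_0|$.

We partition $\mathcal P$ into sets $\mathcal P_1,\dots,\mathcal P_t$ of size $(1+o(1))|\mathcal P|/t$ such that
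$$\widehat{\mathcal P_i}(\chi,\tau)=\widehat{\mathcal P}(\chi,\tau)+O(z^{-1/5})\qquad(\chi\bmod Q_0,\ |\tau|\le e^t).\tag{5.3}$$
To do so, assign each prime independently to a random part. By Hoeffding's inequality, $\sum_{p\in\mathcal P_i}\chi(p)p^{i\tau}$ differs from its mean by more than $z^{3/4}$ with probability $O(\exp(-z^{1/3}))$. It suffices to consider $\tau\in z^{-1}\mathbf Z$, which leaves $e^{O(t)}$ triples $(i,\chi,\tau)$. A union bound gives the required partition.

Next choose an integer $t_0$ with $2000\le t_0\le2000+g$ such that $s=t+t_0$ satisfies
$$s\equiv1\pmod{\varphi(g_0)}\ \text{ if }b=1,\qquad s\equiv0\pmod{\varphi(g_0)}\ \text{ if }b\ne1.\tag{5.4}$$
Split $(y,2y]$ into $t_0$ equal intervals. Let $\mathcal P_{t+j}$ be the set of good primes $p\equiv c\pmod{g_0}$ in the $j$th interval. It has $\gg y/\log y$ elements. For these primes $p-1$ is even and at most $2y$, so it is $y$-smooth.

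Let $\mathbf n$ be the random product formed from $\mathcal P_1,\dots,\mathcal P_s$. Then $\mathbf n\le x$ and $\mathbf n\equiv c^s\pmod{g_0}$. Let $L$ be the least common multiple of $p-1$ over all primes in these sets, and put $Q=[L,g^J]$. Then $Q\mid Q_0$, no element of $\mathcal E$ divides $Q$, and
$$\log L\le y\log z=o(J).$$
All the primes used exceed $y$, so they are coprime to $Q_0$.

**Step 3: Bounding the transform.** For $\chi$ modulo $Q$ and $|\tau|\le e^{t/2}$, put
$$Z(\chi,\tau)=\mathbb E\,\chi(\mathbf n)\mathbf n^{i\tau}=\prod_{i=1}^s\widehat{\mathcal P_i}(\chi,\tau).$$
If $|\widehat{\mathcal P}(\chi,\tau)|\le1-t^{-3/4}$, then (5.3) gives
$$|Z(\chi,\tau)|\le\exp(-t^{1/4}/2).\tag{5.5}$$

Call the other pairs *exceptional*. For an exceptional pair there is a unimodular $\zeta$ with
$$\mathbb E_{p\in\mathcal P}|\chi(p)p^{i\tau}-\zeta|^2\le2t^{-3/4}.$$
We have $|\xi^j-\zeta^j|\le j|\xi-\zeta|$ when $|\xi|=1$. So, after lifting $\chi$ to the modulus $Q_0$, the pair $(\chi^j,j\tau)$ is resonant for all $1\le j\le t^{3/8}/10$.

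By Step 1, $\chi$ is one of $O(1)$ characters and has order $O(1)$. Step 1 also shows that every $1$-separated subset of the numbers $j\tau$ has size $O(1)$. Thus
$$|\tau|\ll t^{-3/8}\quad\text{for every exceptional pair.}\tag{5.6}$$

The conductor of $\chi$ divides $Q$, so it has no factor in $\mathcal E$. By the choice of $\mathcal E$, it is $w$-smooth. Since $\chi$ has bounded order, each prime divides the conductor to a bounded power. The conductor is therefore $e^{O(w)}$.

Suppose that this conductor does not divide $g_0$. Then $\chi\psi$ is nonprincipal for every $\psi$ modulo $g_0$. Detect the class $c$ by these $\psi$, and apply (3.2) with partial summation. This gives
$$\widehat{\mathcal P_{t+j}}(\chi,\tau)\ll(y^{-1/10}w^2+w^{-1})\log y\ll w^{-1/2},$$
where the term $w^{-1}$ accounts for the primes which are not good. As $t_0\ge2000$, we conclude that
$$Z(\chi,\tau)\ll t^{-1}\quad\text{if $(\chi,\tau)$ is exceptional and }\operatorname{cond}\chi\nmid g_0.\tag{5.7}$$

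**Step 4: A local lower bound.** Fix a smooth probability density $\Phi$ supported in $[0,1]$. Put $\Delta=g^{-J}/2$ and $\Phi_\Delta(\xi)=\Delta^{-1}\Phi(\xi/\Delta)$. For a reduced class $a$ modulo $Q$ with $a\equiv c^s\pmod{g_0}$, define
$$\nu(\xi)=\mathbb E\,\Phi_\Delta(\log\mathbf n-\xi),\qquad\nu_a(\xi)=\frac{\varphi(Q)}{\varphi(g_0)}\,\mathbb E\,1_{\mathbf n\equiv a\ (\mathrm{mod}\ Q)}\Phi_\Delta(\log\mathbf n-\xi).$$

Expand the congruence in characters and apply Fourier inversion to $\Phi$. The characters with conductor dividing $g_0$ contribute exactly $\nu(\xi)$. Since $Q/\Delta=\exp(O(t^{1/5}))$, the bounds (5.5)–(5.7) give
$$\nu_a(\xi)-\nu(\xi)\ll\sum_{\operatorname{cond}\chi\nmid g_0}\int|\widehat\Phi(\Delta\tau)Z(\chi,\tau)|\,d\tau\ll t^{-1}.$$
Writing $\chi_0$ for the principal character, (5.5) and (5.6) also give
$$\nu'(\xi)\ll\int|\tau\,\widehat\Phi(\Delta\tau)Z(\chi_0,\tau)|\,d\tau\ll t^{-3/4}.$$
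In both integrals the range $|\tau|>e^{t/2}$ is negligible, by the rapid decay of $\widehat\Phi$.

The function $\nu$ is a probability density with variance $O(t)$. By Chebyshev's inequality, $\nu(\xi_0)\gg t^{-1/2}$ for some $\xi_0$. Define $X=g^k$ by $X/g\le e^{\xi_0}<X$. The last two displays imply
$$\nu_a(\xi)\gg t^{-1/2}\qquad\text{whenever }X/g\le e^\xi\le X.\tag{5.8}$$

Since $\nu(\xi_0)>0$, we have $\log X=(1+o(1))t\log z$. Hence $X=x^{1+o(1)}$, condition (4.2) holds, and $\mathbf n$ is $(\varepsilon,X)$-spread.

Prescribing the first $J$ digits of a $k$-digit integer confines its logarithm to an interval of length greater than $\Delta$. So (5.8) shows that, for each such prescription and each $a$ as above,
$$\mathbb P\big(\mathbf n\text{ has $k$ digits, begins as prescribed, and }\mathbf n\equiv a\ (\mathrm{mod}\ Q)\big)\gg\frac{g^{-2J}}{L\sqrt t}.\tag{5.9}$$

**Step 5: Choosing the outer digits.** Let $g_1=g/g_0$ and $J_0=\lceil\log_2z\rceil$. We claim that there is a string of $J_0$ digits, all different from $b$, whose value $a_0$ satisfies
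$$a_0\equiv c^s\pmod{g_0},\qquad a_0\equiv1\pmod{g_1^{J_0}}.$$
These congruences determine the units digit. By (5.4), that digit equals $1$ if $b\ne1$ and differs from $1$ if $b=1$. Each subsequent digit is determined only modulo $g_1$. There are thus $g_0\ge3$ choices for it, and we can avoid $b$.

Every prime used has $(p-1,g_0)=(c-1,g_0)$, which is a proper divisor of $g_0$. Also, every prime power dividing $L$ is at most $z$. It follows that $(L,g^J)$ divides $(c-1,g_0)g_1^{J_0}$, and hence divides both $a_0-1$ and $g^{J_0}$.

There are $(g-1)^{J-J_0}$ ways to extend our string on the left to $J$ digits different from $b$. By the previous paragraph, each extension is compatible with the class $1$ modulo $L$. Together with that class, it determines a reduced class $a$ modulo $Q$ to which (5.9) applies.

There are at least $(g-1)^{J-1}$ choices for the first $J$ digits which avoid $b$ and begin with $2$ or $3$. For these we have $V(\mathbf n/X)\ge1$. Combining (4.3) and (5.9),
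$$\mathbb E\,1_{\mathbf n\equiv1\ (\mathrm{mod}\ L)}V(\mathbf n/X)f^\sharp(\mathbf n)\gg\frac{(g-1)^{-J_0}}{L\sqrt t}=e^{-o(J)}.\qquad∎$$

## Appendix A. Smooth shifted primes outside one residue class

We prove Lemma 3.3 by showing that the class $1$ modulo $g$ cannot contain almost all the primes counted in Proposition 3.2. When $\varphi(g)=4$, our argument needs a level of distribution greater than $1/2$ for smooth numbers. We use the following special case of a theorem of Drappeau [Dra15, Théorème 1]. Let $\mathcal S(x,y)$ be the set of $y$-smooth positive integers up to $x$.

**Theorem A.1.** *Fix $\vartheta<3/5$ and an integer $h\ge1$. There is $C$ such that for $(\log x)^C\le y\le x^{1/C}$,*
$$\sum_{\substack{d\le x^\vartheta\\(d,h)=1}}\Big|\sum_{m\in\mathcal S(x,y)}\Big(1_{d\mid hm+1}-\frac{1_{(m,d)=1}}{\varphi(d)}\Big)\Big|\ll\frac x{(\log x)^2}.$$

*Proof of Lemma 3.3.* Put $y=z^{1/u}$, $h=[2,g]$ and $D=z^{0.59}$. Note that $\varphi(h)=\varphi(g)\ge4$. Let $B$ be the number of primes $p\in(z/10,z]$ such that $p-1$ is $y$-smooth and $p\equiv1\pmod g$. Each has the form $hm+1$ with $m\in\mathcal S(z/h,y)$.

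Let $\lambda_d$ be the upper bound linear sieve weights of level $D$ for the primes below $\sqrt D$ (see [FI10, Chapters 11–12]). They satisfy $|\lambda_d|\le1$ and do not depend on the density function. By Theorem A.1,
$$B\le\sum_{m\in\mathcal S(z/h,y)}\ \sum_{(d,hm)=1}\frac{\lambda_d}{\varphi(d)}+O\Big(\frac z{(\log z)^2}\Big).$$

The densities $1_{(d,hm)=1}/\varphi(d)$ satisfy the linear sieve hypothesis uniformly in $m$. With $\gamma$ denoting Euler's constant, the inner sum is therefore at most
$$(e^\gamma+o(1))\prod_{\substack{\ell<\sqrt D\\\ell\nmid h}}\Big(1-\frac1{\ell-1}\Big)\prod_{\substack{\ell\mid m\\\ell\nmid h}}\Big(1+\frac1{\ell-2}\Big).$$

Expand the last product as a sum over divisors $r$ of $m$. The number of $m\in\mathcal S(z/h,y)$ divisible by $r$ is always at most $z/(hr)$. For fixed $r$ it is $(\rho(u)+o(1))z/(hr)$. By dominated convergence, the last product sums over $m$ to
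$$(\rho(u)+o(1))\frac zh\prod_{\ell\nmid h}\Big(1+\frac1{\ell(\ell-2)}\Big).$$
Since
$$\Big(1-\frac1{\ell-1}\Big)\Big(1+\frac1{\ell(\ell-2)}\Big)=1-\frac1\ell,$$
Mertens' theorem gives
$$B\le(2+o(1))\frac{\rho(u)z}{\varphi(h)\log D}\le0.85\,\rho(u)\frac z{\log z}.$$

By Proposition 3.2 and the continuity of $\rho$, there are $(0.9+o(1))\rho(u)z/\log z$ primes $p\in(z/10,z]$ for which $p-1$ is $y$-smooth. Subtracting $B$ proves the lemma. ∎
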